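\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\kk}{\Bbbk}
\newcommand{\ff}{\mathbf f}
\newcommand{\bP}{\mathbf P}
\newcommand{\bI}{\mathbf I}
\newcommand{\wP}{\widehat P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\Ext}{Ext}
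\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Parahoric groups, canonical bases and parasymmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Khoroshkin and Makedonskyi proved that, in characteristic zero, the level zero representations of a parahoric subalgebra of an untwisted current algebra form a stratified category, which categorifies specialized parasymmetric Macdonald polynomials. We construct highest weight structures and Peter--Weyl filtrations for all parahoric subgroups of all affine Kac--Moody groups, at every level and over every field. These structures depend on a real parameter. By varying it we show that, in all affine types, the twist of a Demazure module by a dominant character is filtered by Demazure modules.
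\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\mathfrak g$ be a simple Lie algebra and $\mathfrak p_J\subset\mathfrak g$ a parabolic subalgebra. The parasymmetric Macdonald polynomials $E^J_\la(X,q,t)$ interpolate between the nonsymmetric and the symmetric Macdonald polynomials \cite{M,Sch}. Feigin, Khoroshkin and Makedonskyi \cite{FKhM} related them to the parahoric algebra $\mathfrak p_J\oplus z\mathfrak g[z]$. They proved that its graded modules form a stratified category, that the limits of $E^J_\la$ at $t=0,\infty$ are the proper standard and proper costandard characters, and that the functions on the group have a Peter--Weyl filtration. The Iwahori case is in \cite{FKhMO}, and the special maximal case is in \cite{CI,Kh}. The model for all this is van der Kallen's theorem on Borel subgroups of reductive groups \cite{vdK}; see \cite{SvdK} for its integral form.

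In \cite{FKhM} the affine algebra is untwisted, $J$ avoids the affine node, the level is zero and the field has characteristic zero. At positive level, the Ext-orthogonality of Demazure modules and Demazure slices is known over $\mathbb C$ for the Iwahori and special maximal parahoric algebras in certain types. Level one is treated in \cite{CK,Chi}. Kato \cite{Kat} treats all positive levels in the simply-laced types and in the twisted types other than $A_{2n}^{(2)}$, and points out that a key step of his proof fails for general affine algebras.

In this paper we remove all these restrictions. Let $\bP_J$ be the parahoric group attached to any proper subset $J$ of the nodes of any affine Dynkin diagram, over any field $\kk$. We compare affine weights $\ka$ by the value of $(\ka+\xi,\ka+\xi)$ and break ties by linear functions. Here $\xi$ is an arbitrary \emph{real} weight orthogonal to the simple roots in $J$. We call such a preorder $\preceq$ \emph{quadratic} (Definition~\ref{quad}). The Cherednik order and its dual have quadratic refinements with $\xi=0$. Each $J$-antidominant weight $\la$, of any level, has a standard module $\Delta^J_\la$ and a costandard module $\nabla^J_\la$.

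\begin{theoremA}\label{A}
(Theorem \ref{main}) For every quadratic preorder adapted to $J$,
\[
H^n\bigl(\bP_J,\nabla^J_\mu\otimes(\Delta^J_\la)^\vee\bigr)=
\begin{cases}\kk,& n=0 \text{ and }\la=\mu,\\ 0,&\text{otherwise.}\end{cases}
\]
For finite-dimensional modules with weights $\preceq\la$, the $\Ext$ groups in the category of rational modules with weights $\preceq\la$ agree with those in the category of all rational $\bP_J$-modules.
\end{theoremA}

\begin{theoremA}\label{B}
(Theorems \ref{factor} and \ref{main}) The bimodule $\kk[\bP_J]$ has a canonical filtration with associated graded $\bigoplus_\la\nabla^J_\la\boxtimes(\Delta^J_\la)^\vee$. For the Iwahori group the dual filtration is defined over $\bZ[v,v^{-1}]$ and is spanned by canonical basis elements.
\end{theoremA}

The degree is part of the weight here, so the tensor products are taken over $\kk$. At level zero we recover Macdonald polynomials.

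\begin{theoremA}\label{C}
(Theorem \ref{char}) Let $J$ avoid a special node. In every affine type and over every field, the proper standard and proper costandard modules for the Cherednik order have characters $E^J_\la(X,q,0)$ and $E^J_\la(X,q,\infty)$.
\end{theoremA}

At nonzero level and $\xi=0$, the standard modules of the Iwahori group for a suitable tie-break are the Demazure modules. So Theorem~\ref{A} extends Kato's orthogonality to the remaining affine types and to all characteristics. Moving $\xi$ along a segment gives one more result.

\begin{theoremA}\label{D}
(Corollary \ref{flag}) Let $D$ be a Demazure module of positive level and $\eta$ a dominant integral weight. In every affine type and over every field, $D\otimes\kk_\eta$ has a filtration by Demazure modules.
\end{theoremA}

The finite type analogue is due to Mathieu \cite{Ma2}, following Polo \cite{Po}, and the simply-laced Kac--Moody case is due to Joseph \cite{Jo}. Kato \cite{Kat} obtains the passage from level $k$ to level $k+1$ in the types he treats. We know of no earlier proof for the untwisted non-simply-laced types.

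We add three remarks. First, the proof uses no Macdonald theory and no case analysis. Almost orthogonality of the canonical basis shows that the main statement does not depend on the field. At nonzero integral level we prove it using Kashiwara's two commuting crystal structures \cite{Ka1}. The Frobenius splitting then divides weights by a large prime, which reaches every real $\xi$, and in particular level zero. The factorization of canonical basis elements that we obtain is modelled on the refined Peter--Weyl theorems of Lusztig \cite[Ch.~29]{Lu} and Beck--Nakajima \cite{BN}. The use of Lusztig's splitting to contract weights comes from Littelmann and Kumar \cite{Li,KL}.

Second, \cite{FKhM} conjectures the existence of orthogonal polynomials for more general graded Lie algebras. Remark~\ref{conj} shows that this conjecture needs to be reformulated.

Third, our argument uses that the invariant form is semidefinite on the root lattice. We prove nothing about Kac--Moody algebras of indefinite type.

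Section~\ref{setup} fixes notation and states the results we quote. Section~\ref{iwahori} treats the quantum Iwahori algebra. Section~\ref{results} deduces Theorems~\ref{A}--\ref{D}.

\section{Affine algebras and their representations}\label{setup}

\subsection{Parahoric groups}
Fix an affine Kac--Moody algebra with simple roots $\al_i$ and coroots $h_i$ $(i\in I)$, Weyl group $W$, root lattice $Q\supset Q_+$ and primitive imaginary root $\delta$. Fix a special node $0$ whose coefficient in $\delta$ is $1$, and a derivation $d$ with $\langle d,\al_i\rangle=\delta_{i,0}$. Let $\wP$ be the lattice of weights that are integral on $d$ and on all $h_i$.

We write $\ka_i=\langle h_i,\ka\rangle$ and $|\ka|^2=(\ka,\ka)$, where the shortest simple roots have $|\al_i|^2=2$. The form is nondegenerate on $\wP_\bR$. It is positive semidefinite on $Q$, with radical $\bZ\delta$. We write $\la\le\mu$ if $\mu-\la\in Q_+$. A set of weights is \emph{interval-closed} if, together with $\la\le\mu$, it contains the finite set $[\la,\mu]=\{\ka:\la\le\ka\le\mu\}$.

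Let $\cA=\bZ[v,v^{-1}]$. Let $\ff=\bigoplus_{\beta\in Q_+}\ff_\beta$ be the $\cA$-form of the positive part of the quantum group, generated by the divided powers $\theta_i^{(n)}=E_i^{(n)}$ \cite{Lu}. The \emph{quantum Iwahori algebra} is the subalgebra
\[
A=\bigoplus_{\la\le\mu}1_\mu A1_\la,\qquad 1_\mu A1_\la=\ff_{\mu-\la},
\]
of the modified quantum group $\dot U$. An element of $1_\mu A1_\la$ \emph{starts} at $\la$ and \emph{ends} at $\mu$. For $\Om\subset\wP$, let $\cI_\Om$ be the ideal generated by the $1_\ka$ with $\ka\notin\Om$, and put $A_\Om=A/\cI_\Om$. We keep this notation after base change. Note that $1_\mu\cI_\Om1_\la$ depends only on $\Om\cap[\la,\mu]$.

Let $\kk$ be a field and put $v=1$. For $J\subsetneq I$, let $\bP_J=\mathbf L_J\ltimes\mathbf U_J$ be the standard parahoric group scheme of the Kac--Moody group \cite{Ma1}. Here $\mathbf L_J$ is split reductive with character lattice $\wP$ and Weyl group $W_J$, and $\mathbf U_J$ is pro-unipotent. Rational modules over $\bI=\bP_\varnothing$ are the locally finite $A$-modules. Rational $\bP_J$-modules carry in addition the operators $F_j^{(n)}$, $j\in J$. The simple ones are the simple $\mathbf L_J$-modules $L_\la$, labelled by their lowest weights $\la\in\wP_J^-=\{\la:\la_j\le0\text{ for }j\in J\}$.

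For rational $\bP_J$-modules $M,N$ with $\dim M<\infty$, we have
\begin{equation}\label{transfer}
\Ext^\bullet_{\bP_J}(M,N)=\Ext^\bullet_{\bI}(M,N).
\end{equation}
Indeed, restriction is an isomorphism on the $E_2$-terms of the Hochschild--Serre spectral sequences for $\mathbf U_J$, by the same statement for $\mathbf L_J$ and its Borel subgroup \cite[II.4.7]{Ja}.

\subsection{Quadratic orders}

\begin{dfn}\label{quad}
Let $\xi\in\wP_\bR$ and let $\ell_1,\dots,\ell_s$ be real linear functions. The \emph{quadratic preorder} with data $(\xi;\ell_1,\dots,\ell_s)$ compares the vectors
\[
\bigl(|\ka+\xi|^2,\ \ell_1(\ka),\dots,\ell_s(\ka)\bigr)
\]
lexicographically. It is \emph{adapted to $J$} if $(\xi,\al_j)=\ell_k(\al_j)=0$ for all $j\in J$ and all $k$, and tied weights differ by an element of $\sum_{j\in J}\bR\al_j$. We put $\Om(\nu)=\{\ka:\ka\preceq\nu\}$. A \emph{lower set} is a union of such sets.
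\end{dfn}

By adding linear functions, one refines any quadratic preorder to a quadratic total order. On a finite set, a quadratic preorder is induced by the single function $|\ka+\xi'|^2$, where $\xi'$ is a small perturbation of $\xi$. Since the form is semidefinite on $Q$, a quadratic total order satisfies
\begin{equation}\label{extreme}
\nu+\gamma\succ\nu\quad\text{or}\quad\nu-\gamma\succ\nu\qquad\text{for all }\gamma\in Q\setminus\{0\}.
\end{equation}

We call $\Om$ \emph{$i$-stable} if, with each $\ka$, it contains the $\al_i$-string from $\ka$ to $s_i\ka$. Lower sets of a preorder adapted to $J$ are $j$-stable for $j\in J$. The \emph{ball} $B_r=\{\ka:|\ka|^2\le r\}$ is $i$-stable for all $i$.

\subsection{Recollection on canonical bases}
Let $\mathbf B$ be the canonical basis of $\ff$. The elements $b1_\la$ with $b\in\mathbf B$ form a basis $\cB$ of $A$. A submodule is \emph{based} if it is spanned by canonical basis elements. The anti-involution $*$ fixing the $\theta_i$ preserves $\mathbf B$. It sends an element going from $\la$ to $\mu$ to one going from $-\mu$ to $-\la$. We use the following facts.

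\smallskip
(C1) \cite[1.2, 14.2]{Lu} The elements of $\mathbf B$ are bar-invariant. Lusztig's nondegenerate form satisfies $(b,b')\in\delta_{b,b'}+v^{-1}\bZ[[v^{-1}]]$ and $(x,yz)=(\mathbf r(x),y\otimes z)$. The coproduct $\mathbf r$ is multiplicative for the product
\[
(x_1\otimes x_2)(y_1\otimes y_2)=v^{(\deg x_2,\deg y_1)}x_1y_1\otimes x_2y_2 .
\]

(C2) \cite[14.3]{Lu}, \cite[\S2]{Ka2} Over $\bQ(v)$, the spaces $\theta_i^n\ff$ and $\ff\theta_i^n$ are based. Let $\ve_i(b)=\max\{n:b\in\theta_i^n\ff\}$ and $\ve_i^*(b)=\ve_i(b^*)$. There is a bijection $\pi_{i,n}:\{\ve_i=0\}\to\{\ve_i=n\}$ such that $\theta_i^{(n)}b\equiv\pi_{i,n}b$ modulo $\theta_i^{n+1}\ff$. If $b$ goes from $\la$ to $\mu$, then
\begin{equation}\label{jump}
\ve_i(b)+\ve_i^*(b)\ge\mu_i-\la_i .
\end{equation}

(C3) \cite{Ka1}, \cite[\S2.2]{Ka2} The canonical basis of $\dot U$ contains $\cB$. It carries two commuting regular crystal structures, interchanged by $*$. The left one changes only the end of an element, and the right one only the start. We denote their Weyl group actions by $S_w$ and $S_w^*$.

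The left crystal is $\bigsqcup_\la B(\infty)\otimes T_\la\otimes B(-\infty)$. So the tensor product rule gives the following for $b\in\cB$ ending at $\mu$. The element $b$ is the top of its left $i$-string if and only if $\ve_i(b)\le\mu_i$. If $\ve_i(b)\ge\mu_i$, the string lies in $\cB$ and has the form $b_0,\pi_{i,1}b_0,\dots,\pi_{i,m}b_0$, with $\ve_i(b_0)=0$.

(C4) \cite[\S8.2]{Ka1}, \cite[\S3.1]{Ka2} An element $b$ is \emph{left extremal} if every $S_wb$ is the top or the bottom of its left $i$-string for every $i$. \emph{Right extremal} is defined in the same way. For $\la$ of nonzero level, let $V(\la)$ be the irreducible integrable highest or lowest weight module over $\bQ(v)$ with an extremal vector $u_\la$ of weight $\la$. The vectors $bu_\la$, for $b$ right extremal and starting at $\la$, form a basis of $V(\la)$. All weights of $V(\la)$ lie in $B_{|\la|^2}$ \cite[Prop.~11.4]{Kac}.

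\section{Standard modules for the Iwahori algebra}\label{iwahori}

For $\nu\in\Om$, consider the multiplication map
\[
m_{\Om,\nu}:A_\Om1_\nu\otimes_\cA1_\nu A_\Om\longrightarrow A_\Om .
\]
Its image is $\cI_{\Om\setminus\{\nu\}}/\cI_\Om$. The goal of this section is to prove that it is injective when $\Om=\Om(\nu)$ for a quadratic total order.

\subsection{Compatibility with the canonical basis}

\begin{lem}\label{based}
Suppose that $\cI_\Om$ is based, that $\nu\in\Om$, and that there is no $\gamma\in Q_+\setminus\{0\}$ with both $\nu\pm\gamma\in\Om$. Then $m_{\Om,\nu}$ sends each pair of basis elements either to $0$ or, up to sign, to a basis element. Distinct pairs cannot give the same basis element.

Hence $\cI_{\Om\setminus\{\nu\}}$ is based. Moreover, if a component of $m_{\Om,\nu}$ with given start and end is injective over one field, then it is injective over every $\cA$-algebra.
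\end{lem}

\begin{proof}
Work over $\bQ(v)$, and let $\mathbf A$ be the ring of rational functions regular at $v=\infty$. For $b\in\cB\setminus\cI_\Om$, let $b^\circ$ be the orthogonal projection of $b$ to $\cI_\Om^\perp$. By (C1), $b-b^\circ$ is a $v^{-1}\mathbf A$-combination of basis elements of $\cI_\Om$.

Let $x,x'\in\cI_\Om^\perp$ go from $\nu$ to $\mu$, and let $y,y'\in\cI_\Om^\perp$ go from $\la$ to $\nu$. We claim that
\begin{equation}\label{isometry}
(xy,x'y')=(x,x')(y,y').
\end{equation}
The left side equals $(\mathbf r(x)\mathbf r(y),x'\otimes y')$. It is a sum over $\gamma\in Q_+$. The term for $\gamma$ involves the component of $\mathbf r(x)$ in $\ff_{\mu-\nu-\gamma}\otimes\ff_\gamma$ and the component of $\mathbf r(y)$ in $\ff_\gamma\otimes\ff_{\nu-\gamma-\la}$. The first vanishes unless $\nu+\gamma\in\Om$, and the second vanishes unless $\nu-\gamma\in\Om$. So only $\gamma=0$ contributes, which gives \eqref{isometry}.

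Now let $b_1,b_2\in\cB\setminus\cI_\Om$, with $b_1$ starting and $b_2$ ending at $\nu$. Write $b_1^\circ b_2^\circ=\sum c_b b$. By \eqref{isometry}, this element has square norm in $1+v^{-1}\mathbf A$. Comparing leading terms at $v=\infty$, we get $c_b\in\mathbf A$ and $\sum c_b(\infty)^2=1$.

Since $b_1b_2\equiv b_1^\circ b_2^\circ$ modulo $\cI_\Om$, for $b\notin\cI_\Om$ the coefficient $c_b$ is also the coefficient of $b$ in $b_1b_2$. It is then a bar-invariant element of $\cA\cap\mathbf A$, that is, an integer. So at most one of these coefficients is nonzero, and it equals $\pm1$.

If two distinct pairs gave the same $b$, the inner product of the two elements $b_1^\circ b_2^\circ$ would be $\pm1$ at $v=\infty$. This contradicts \eqref{isometry}. The remaining statements follow at once.
\end{proof}

\begin{cor}\label{lower}
If $\Om$ is a lower set of a quadratic preorder, then $\cI_\Om$ is based.
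\end{cor}

\begin{proof}
We may assume that the order is total. Let $\Gamma=[\la,\mu]$. The ideal $\cI_\Gamma$ is based, since it is spanned by the basis elements that start or end outside $\Gamma$. Remove the elements of $\Gamma\setminus\Om$ one at a time, largest first. Lemma~\ref{based} applies at each step by \eqref{extreme}. So $\cI_{\Om\cap\Gamma}$ is based, and hence so is $1_\mu\cI_\Om1_\la$.
\end{proof}

\subsection{Comparison with Demazure modules}
In this subsection we work over $\bQ(v)$. Suppose that $k=-\la_i\ge0$. Then $M_i(\la)=\ff/\ff\theta_i^{k+1}$ is a quotient of the Verma module of lowest weight $\la$. By the Serre relations, it is integrable over the subalgebra $U_i\simeq U_v(\mathfrak{sl}_2)$ attached to $i$.

\begin{lem}\label{stable}
If $\Om$ is $i$-stable, then $\cI_\Om M_i(\la)$ is stable under $F_i$.
\end{lem}

\begin{proof}
Let $M'$ be the sum of the irreducible $U_i$-submodules whose lowest weight is not in $\Om$. By $i$-stability, $M'$ contains all weight spaces with weights outside $\Om$. It is generated under $E_i$ by vectors with such weights. Hence $\cI_\Om M_i(\la)=\ff M'$. This space is $F_i$-stable by the commutation relations between $F_i$ and the $E_j$.
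\end{proof}

For $b\in\cB$, put $n(b)=\min\{r:b\notin\cI_{B_r}\}$. If $b$ goes from $\la$ to $\mu$, then
\[
n(b^*)=n(b)\ge\max(|\la|^2,|\mu|^2).
\]
The ideals $\cI_{B_r}$ are based by Corollary~\ref{lower}. So (C2) gives
\begin{equation}\label{mono}
n(b_0)\le n(\pi_{i,m}b_0).
\end{equation}

\begin{lem}\label{hook}
Let $b\in\cB$ go from $\la$ to $\mu$. Suppose that $\mu_i\le0$, $\ve_i(b)=0$ and $\ve_i^*(b)\le-\la_i$. Then $S_i^*S_ib\in\cB$ and $n(S_i^*S_ib)\le n(b)$.
\end{lem}

\begin{proof}
Put $m=-\mu_i$, $k=-\la_i$ and $c=S_ib=\pi_{i,m}b$. We first show that $n(c)\le n(b)$. Let
\[
M=M_i(\la)/\cI_{B_{n(b)}}M_i(\la).
\]
By Lemma~\ref{stable}, $M$ is an integrable $U_i$-module. It is the quotient of $\ff$ by a based subspace that does not contain $b$. Since $\theta_i\ff$ is based and $\ve_i(b)=0$, we have $b\notin E_iM$.

If $n(c)>n(b)$, then $c=0$ in $M$, so $E_i^mb\in E_i^{m+1}M$ by (C2). But $E_i^m$ is injective on the vectors of $h_i$-weight $-m$. This forces $b\in E_iM$, a contradiction. So $n(c)\le n(b)$.

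By (C3), $b^*$ is the top of its left $i$-string. The two crystal structures commute, so the same holds for $c^*$. Thus $\ve_i^*(c)\le k$. On the other hand, \eqref{jump} gives $\ve_i^*(c)\ge(m+k)-m=k$. Hence the left $i$-string of $c^*$ lies in $\cB$, and its bottom is $(S_i^*c)^*$. By \eqref{mono}, $n(S_i^*c)\le n(c)$.
\end{proof}

The next statement is a presentation of Demazure modules. For finite-dimensional Demazure modules, presentations of this kind are classical; see for example \cite{Po}. We need both signs of the level.

\begin{prop}\label{demazure}
Let $\nu$ have nonzero level and let $\Om=B_{|\nu|^2}$. Then $x\mapsto xu_\nu$ defines an embedding $A_\Om1_\nu\hookrightarrow V(\nu)$.
\end{prop}

\begin{proof}
The map is well defined by (C4). For $b\in\cB$ of nonzero level, let $N(b)$ be the supremum of $|\ka|^2$ over the starts and ends $\ka$ of all elements connected to $b$ by left and right crystal operators. We claim that
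\begin{equation}\label{Nn}
N(b)\le n(b).
\end{equation}

This implies the proposition. Indeed, a basis element $b$ of $A_\Om1_\nu$ has $n(b)=|\nu|^2$. If $b$ were not right extremal, some $S_w^*b$ would be an interior point of a right string. Moving to the top of that string would give $N(b)>|\nu|^2$. So $b$ is right extremal, and the map is injective by (C4).

Suppose that \eqref{Nn} fails. Choose a counterexample $b$, going from $\la$ to $\mu$, such that $\beta=\mu-\la$ has the smallest possible height. Fix $i\in I$.

If $\ve_i(b)>0$ and $\ve_i(b)\ge\mu_i$, the bottom of the left $i$-string is a smaller counterexample, by (C3) and \eqref{mono}. This is excluded, and the same applies to $b^*$. Therefore
\begin{equation}\label{ends}
\bigl(\ve_i(b)=0\ \text{ or }\ \ve_i(b)<\mu_i\bigr)\quad\text{and}\quad
\bigl(\ve_i^*(b)=0\ \text{ or }\ \ve_i^*(b)<-\la_i\bigr).
\end{equation}
In particular, $b$ is the top or the bottom of both its left and its right $i$-string. There are three cases.
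\begin{itemize}
\item If $\la_i<0<\mu_i$, then \eqref{ends} contradicts \eqref{jump}.
\item If $\la_i>0>\mu_i$, then $\beta_i<0$.
\item If $\la_i,\mu_i\le0$ or $\la_i,\mu_i\ge0$, then Lemma~\ref{hook} applies to $b$ or to $b^*$, respectively. So $S_i^*S_ib$ is a counterexample of weight $s_i\beta$. Minimality gives $\beta_i\le0$.
\end{itemize}

Thus $\beta_i\le0$ for all $i$. Hence $|\beta|^2\le0$, so $\beta\in\bZ\delta$ and all $\beta_i$ vanish. We are therefore in the third case for every $i$, and $S_i^*S_ib$ is again a minimal counterexample. By induction, all the elements $S_w^*S_wb$ satisfy \eqref{ends}. Since the crystal structures commute, $b$ is both left and right extremal.

Left operators preserve right extremality, and right operators do not change the end. So, by (C4), every element connected to $b$ ends at a weight of $V(\la)$, hence in $B_{|\la|^2}$. By symmetry, every such element starts in $B_{|\mu|^2}$. This gives $N(b)\le\max(|\la|^2,|\mu|^2)\le n(b)$, a contradiction.
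\end{proof}

\begin{cor}\label{ball}
Let $\nu$ have nonzero level and let $\Om=B_{|\nu|^2}$. Then $m_{\Om,\nu}$ is injective over every $\cA$-algebra.
\end{cor}

\begin{proof}
If both $\nu\pm\gamma$ lie in $\Om$, with $\gamma\in Q_+$, then $|\gamma|^2=(\nu,\gamma)=0$. So $\gamma\in\bZ\delta$, and $\gamma=0$ because the level is nonzero. By Lemma~\ref{based}, it is therefore enough to work over $\bQ(v)$.

Let $V=V(\nu)$, and let $u_\nu^*\in V^\vee$ be the functional dual to $u_\nu$. The restricted dual $V^\vee$, twisted by $*$, is $V(-\nu)$. So Proposition~\ref{demazure} gives two embeddings, $A_\Om1_\nu\hookrightarrow V$ and $1_\nu A_\Om\hookrightarrow V^\vee$. Since $\dim V_\nu=1$, the product $x1_\nu y$ acts on $V$ as the operator $xu_\nu\otimes u_\nu^*y$. Hence the composite of $m_{\Om,\nu}$ with the action on $V$ is injective.
\end{proof}

\subsection{Frobenius descent}

\begin{lem}\label{frob}
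Let $p\ge5$ be prime, and work over $\mathbb F_p$ with $v=1$. There are algebra endomorphisms $\Fr$ and $\Fr'$ of $\ff$ with $\Fr\circ\Fr'=\mathrm{id}$, such that
\[
\Fr'(\ff_\beta)\subset\ff_{p\beta},\qquad \Fr(\ff_{p\beta})\subset\ff_\beta,\qquad \Fr(\ff_\beta)=0\ \text{ for }\beta\notin pQ .
\]
\end{lem}

\begin{proof}
This is due to Lusztig. We indicate why the restriction on odd cycles in \cite[35.1.2]{Lu} does not matter.

The graded dual of $\ff$ is a commutative Hopf algebra over $\mathbb F_p$. Let $\Fr$ be the transpose of its $p$-th power map. Then $\Fr(\theta_i^{(pn)})=\theta_i^{(n)}$.

Now specialize $v$ to a primitive $p$-th root of unity $\zeta$, and apply \cite[Theorem 35.1.8]{Lu} to each subdiagram of rank two. It shows that the elements $\theta_i^{(p)}$ satisfy the classical Serre relations, and that $(\theta_i^{(p)})^n=n!\,\theta_i^{(pn)}$. These relations present $\ff$ at $v=1$ over $\bQ$ \cite[33.1]{Lu}. So $\theta_i^{(n)}\mapsto\theta_i^{(pn)}$ defines a ring homomorphism from $\ff\otimes\bZ$ (with $v=1$) to $\ff\otimes\bZ[\zeta]$ (with $v=\zeta$). Let $\Fr'$ be its reduction modulo $\zeta-1$.
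\end{proof}

\begin{thm}\label{factor}
Let $\preceq$ be a quadratic total order, $\nu\in\wP$ and $\Om=\Om(\nu)$. Then multiplication is an isomorphism
\[
A_\Om1_\nu\otimes_\cA1_\nu A_\Om\ \xrightarrow{\ \sim\ }\ \cI_{\Om\setminus\{\nu\}}/\cI_\Om .
\]
Up to signs, it maps the pairs of canonical basis elements bijectively onto the canonical basis of the right side.
\end{thm}

\begin{proof}
Fix $\la\le\nu\le\mu$ and put $\Gamma=[\la,\mu]$. By Lemma~\ref{based} and Corollary~\ref{lower}, it is enough to find one field over which the component of $m_{\Om,\nu}$ going from $\la$ to $\mu$ is injective.

Consider the vectors $\xi$ such that $|\ka+\xi|^2$ induces the given order on $\Gamma$ and $(\nu+\xi,\delta)\ne0$. They form a nonempty open set. For a large prime $p$, this set contains some $\xi\in\frac1p\wP$. Put
\[
\ka'=p(\ka+\xi),\qquad \Om'=B_{|\nu'|^2}.
\]
Then $\nu'$ is an integral weight of nonzero level. For $\ka\in\Gamma$, we have $\ka\in\Om$ if and only if $\ka'\in\Om'$.

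Work over $\mathbb F_p$ with $v=1$. For $\sigma,\tau\in\Gamma$, Lemma~\ref{frob} gives maps
\[
1_{\tau}A1_{\sigma}\xrightarrow{\ \Fr'\ }1_{\tau'}A1_{\sigma'}\xrightarrow{\ \Fr\ }1_{\tau}A1_{\sigma}.
\]
They are compatible with multiplication, and their composite is the identity. The first map sends $\cI_\Om$ into $\cI_{\Om'}$. The second sends $\cI_{\Om'}$ into $\cI_\Om$, because it kills every product whose intermediate weight is not of the form $\ka'$ with $\ka\in\Gamma$.

Let $z$ lie in the kernel of our component of $m_{\Om,\nu}$. Then $(\Fr'\otimes\Fr')z$ lies in the kernel of $m_{\Om',\nu'}$, so it vanishes by Corollary~\ref{ball}. Applying $\Fr\otimes\Fr$, we get $z=0$.
\end{proof}

\begin{cor}\label{qh}
Work over a field, with any nonzero value of $v$. Let $\Gamma$ be interval-closed, and let $\preceq$ be a quadratic total order.
\begin{enumerate}
\item If $\Gamma$ is finite, then $A_\Gamma$ is quasi-hereditary, with standard modules $A_{\Om(\nu)\cap\Gamma}1_\nu$ for $\nu\in\Gamma$.
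\item If $\Om$ is a lower set, then $\Ext^\bullet_{A_{\Om\cap\Gamma}}(M,N)=\Ext^\bullet_A(M,N)$ for all finite-dimensional $A_{\Om\cap\Gamma}$-modules $M$ and $N$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $1_\nu A1_\nu$ is the ground field. So Theorem~\ref{factor} says that the ideals attached to the lower sets form a heredity chain. This proves (1).

For (2), compute both sides by the normalized bar complex relative to the idempotents $1_\ka$. Only weights lying between a weight of $M$ and a weight of $N$ occur. So we may replace $\Gamma$ by a finite interval-closed subset, and $A$ by $A_\Gamma$. The statement is then the standard property of quotients in a heredity chain \cite{CPS}.
\end{proof}

\section{Main results}\label{results}

\subsection{Parahoric categories}
Let $\kk$ be a field and put $v=1$. Fix $J\subsetneq I$ and a quadratic preorder adapted to $J$. Let $w_0^J$ be the longest element of $W_J$. For $\la\in\wP_J^-$, put
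\[
\Delta^J_\la=A_{\Om(\la)}1_\la,\qquad \nabla^J_\la=\bigl(1_{w_0^J\la}A_{\Om(\la)}\bigr)^\vee .
\]
By Corollary~\ref{lower}, their characters do not depend on $\kk$. We put $\hgt_J(\sum n_i\al_i)=\sum_{i\notin J}n_i$. The invariant form is positive definite on the kernel of $\hgt_J$. Hence both modules are graded by $\hgt_J$, with finite-dimensional pieces.

\begin{lem}\label{extend}
The modules $\Delta^J_\la$ and $\nabla^J_\la$ carry compatible actions of the $F_j^{(n)}$, $j\in J$. In particular, $\nabla^J_\la$ and $(\Delta^J_\la)^\vee$ are rational $\bP_J$-modules.
\end{lem}

\begin{proof}
For $j\in J$, we have $\la+(1-\la_j)\al_j\notin\Om(\la)$. So over $\bQ(v)$, the module $\Delta^J_\la$ equals $M_j(\la)/\cI_{\Om(\la)}M_j(\la)$. By Lemma~\ref{stable}, the subspace $\cI_{\Om(\la)}1_\la$ of the Verma module is stable under $F_j$. It is based, so its $\cA$-form is stable under the $F_j^{(n)}$. The action therefore survives base change. For $\nabla_\la^J$, apply $*$ and use the preorder with data $(-\xi;-\ell_1,\dots,-\ell_s)$.
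\end{proof}

Let $\Rep[\Om]$ be the category of rational $\bP_J$-modules with weights in $\Om$. Let $\cO[\Om]\subset\kk[\bP_J]$ be the span of their matrix coefficients. This is the largest submodule of $\kk[\bP_J]$ lying in $\Rep[\Om]$, and it is an injective cogenerator of that category. For finite-dimensional $M\in\Rep[\Om]$, we have $\Hom(M,\cO[\Om])=M^*$. Put $\Om^\circ(\la)=\{\ka:\ka\prec\la\}$, and write $\sim$ for a tie.

\begin{thm}\label{main}
\begin{enumerate}
\item The space $H^n(\bP_J,\nabla^J_\mu\otimes(\Delta^J_\la)^\vee)$ is $\kk$ if $n=0$ and $\la=\mu$, and is zero otherwise.
\item There is an isomorphism of $\bP_J\times\bP_J$-modules
\[
\cO[\Om(\la)]\big/\cO[\Om^\circ(\la)]\simeq\bigoplus_{\mu\in\wP_J^-,\ \mu\sim\la}\nabla^J_\mu\boxtimes(\Delta^J_\mu)^\vee .
\]
\item If $\Om$ is a lower set and $M,N\in\Rep[\Om]$ are finite-dimensional, then
\[
\Ext^\bullet_{\Rep[\Om]}(M,N)=\Ext^\bullet_{\bP_J}(M,N).
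\]
\end{enumerate}
\end{thm}

\begin{proof}
Different cosets of $Q$ lie in different blocks, so we fix one coset $\la_0+Q$. For $e\ge0$, put
\[
\Gamma=\{\ka\in\la_0+Q:|\hgt_J(\ka-\la_0)|\le e\}.
\]
This set is interval-closed and $W_J$-stable, and every $\Om(\la)\cap\Gamma$ is finite. For $\la\in\Gamma\cap\wP_J^-$, let $\Delta_\la$ and $\nabla_\la$ be the parts of $\Delta^J_\la$ and $\nabla^J_\la$ with weights in $\Gamma$. They are a finite-dimensional quotient and a finite-dimensional submodule, respectively.

\emph{Step 1: orthogonality.} Over $A_{\Om(\la)\cap\Gamma}$, the module $\Delta_\la$ is projective and $\nabla_\la$ is injective. Their parts with weights tied with $\la$ lie in the $\hgt_J$-degree of $\la$. In that degree they are a quotient of a Weyl module and a submodule of a dual Weyl module for $\mathbf L_J$.

So each of the two modules contains $L_\la$ once, and its other composition factors are $L_\ka$ with $\ka\prec\la$. By \eqref{transfer}, they are the projective cover and the injective hull of $L_\la$ in $\Rep[\Om(\la)\cap\Gamma]$.

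Given $\la$ and $\mu$, apply \eqref{transfer} and Corollary~\ref{qh}(2) to the larger of the sets $\Om(\la)$ and $\Om(\mu)$. We get
\begin{equation}\label{orth}
\dim\Ext^n_{\bP_J}(\Delta_\la,\nabla_\mu)=\delta_{n,0}\,\delta_{\la,\mu}.
\end{equation}
Passing to the direct limit over $e$ gives (1).

\emph{Step 2: the filtration.} We use the standard argument for good filtrations; compare \cite[II.4.16, II.4.20]{Ja}. Put
\[
\cO=\cO[\Om(\la)\cap\Gamma],\qquad \cO'=\cO[\Om^\circ(\la)\cap\Gamma],\qquad Y=\cO/\cO'.
\]
By induction on $\la$, we may assume that $\cO'$ is filtered by modules $\nabla_\ka$ with $\ka\prec\la$. By the maximality of $\cO'$, the socle of $Y$ involves only the $L_\mu$ with $\mu\sim\la$. So $Y$ embeds into a direct sum $Y'$ of the corresponding $\nabla_\mu$, with the same socle. All weights of $Z=Y'/Y$ are $\prec\la$.

Let $\ka\prec\la$. We have $\Ext^1(\Delta_\ka,\cO)=0$, since $\cO$ is injective in a Serre subcategory containing $\Delta_\ka$. We also have $\Ext^2(\Delta_\ka,\cO')=0$ by \eqref{orth}. Hence $\Ext^1(\Delta_\ka,Y)=0$. Since $\Hom(\Delta_\ka,Y')=0$, it follows that $\Hom(\Delta_\ka,Z)=0$. This holds for all $\ka\prec\la$, so $Z=0$.

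Therefore the evaluation map $\bigoplus_{\mu\sim\la}\nabla_\mu\otimes\Hom(\nabla_\mu,Y)\to Y$ is an isomorphism. By \eqref{orth}, the multiplicity spaces are
\[
\Hom(\nabla_\mu,Y)=\Hom(\Delta_\mu,Y)=\Hom(\Delta_\mu,\cO)=\Delta_\mu^* .
\]
These maps respect the second action of $\bP_J$, and they are compatible with increasing $e$. This proves (2).

\emph{Step 3: extension groups.} By Step 2 and \eqref{orth}, $\Ext^n_{\bP_J}(\Delta_\ka,\cO)=0$ for all $n>0$. Every simple object of $\Rep[\Om(\la)\cap\Gamma]$ is a quotient of some $\Delta_\ka$ in this category. Starting from the vanishing of $\Ext^1$, dimension shifting gives $\Ext^n_{\bP_J}(M,\cO)=0$ for all $n>0$ and all finite-dimensional $M$ in the category.

So injective resolutions in this category compute $\Ext_{\bP_J}$. Part (3) follows by taking the union over $e$ and over $\la\in\Om$.
\end{proof}

\subsection{Parasymmetric Macdonald polynomials}
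Let $J\subset I\setminus\{0\}$. The level zero weights form the lattice $P\oplus\bZ\delta$, where $P$ consists of those of degree zero. We put $q=X^\delta$, and let $\star$ invert $X$, $q$ and $t$. For $\la\in P_J^-=P\cap\wP_J^-$, let $m_\la$ be the sum of the monomials in the $W_J$-orbit of $\la$.

Choose a generic linear function $\ell$ vanishing on $\delta$ and on the $\al_j$, $j\in J$. Preorder $P$ by $(|\ka|^2,\ell(\ka))$. If $\ell(\al_i)<0$ for all $i\notin J\cup\{0\}$, this refines the Cherednik order on $P_J^-$. The opposite signs refine the dual Cherednik order.

At level zero, the data $(0;\ell,d)$ and $(0;\ell,-d)$ define preorders adapted to $J$. We denote the standard and costandard modules by $\overline\Delta_\la,\nabla_\la$ for the first preorder, and by $\Delta_\la,\overline\nabla_\la$ for the second. Here they are not truncated. We call the barred modules \emph{proper}. Their characters have the form $m_\la+\sum_{\ka\prec\la}c_\ka m_\ka$.

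Let $[\,\cdot\,]_1$ be the constant term in $X$. Consider the bilinear pairing
\[
\langle f,g\rangle=\Bigl[fg\prod_{\al}\frac{1-X^\al}{1-tX^\al}\Bigr]_1 ,
\]
where $\al$ runs over the positive real affine roots. Up to a scalar, $\langle f,g^\star\rangle$ is the Cherednik pairing.

\begin{thm}\label{char}
For $\la\in P_J^-$, there are unique elements
\[
E_\la=m_\la+\sum_{\ka\prec\la}c_\ka m_\ka,\qquad \check E_\la=m_\la^\star+\sum_{\ka\prec\la}\check c_\ka m_\ka^\star
\]
with coefficients in $\bQ((q))[[t]]$, such that $\langle E_\la,m_\ka^\star\rangle=\langle m_\ka,\check E_\la\rangle=0$ for all $\ka\prec\la$. Over every field,
\[
\ch\overline\Delta_\la=E_\la|_{t=0},\qquad(\ch\overline\nabla_\la)^\star=\check E_\la|_{t=0}.
\]
\end{thm}

\begin{proof}
The bar complex shows that the Euler characteristic of $H^\bullet(\bI,N\otimes M^\vee)$ is the coefficient of $X^0q^0$ in
\[
\ch M\,(\ch N)^\star\,(\ch\ff)^{-1},\qquad\text{where }\ (\ch\ff)^{-1}=\prod_{\al>0}(1-X^\al)^{\operatorname{mult}\al}.
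\]
Apply \eqref{transfer} and Theorem~\ref{main}(1) to all $\delta$-shifts of our modules. We obtain
\begin{equation}\label{dual}
\langle\ch\overline\Delta_\la,(\ch\nabla_\mu)^\star\rangle_{t=0}
=\langle\ch\Delta_\la,(\ch\overline\nabla_\mu)^\star\rangle_{t=0}=c(q)\,\delta_{\la,\mu},
\end{equation}
where $c(q)=\prod_{n>0}(1-q^n)^{-\operatorname{mult}n\delta}$.

Let $S\subset P_J^-$ be a finite lower set. The characters indexed by $S$ lie in the span of the $m_\ka$ with $\ka\in S$. By \eqref{dual}, each of the four families is a basis of this span, and the matrix $(\langle m_\ka,m_{\ka'}^\star\rangle)_{\ka,\ka'\in S}$ is invertible at $t=0$. So this matrix is invertible over $\bQ((q))[[t]]$.

Taking $S=\{\ka:\ka\prec\la\}$, we see that $E_\la$ and $\check E_\la$ exist and are unique. Their values at $t=0$ are the unique solutions of the same equations at $t=0$. By \eqref{dual}, $\ch\overline\Delta_\la$ and $(\ch\overline\nabla_\la)^\star$ solve those equations.
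\end{proof}

Now take $\ell$ of Cherednik type. The parasymmetric Macdonald polynomials $E^J_\la$ are triangular for the Cherednik order and orthogonal for the Cherednik pairing. This is shown in \cite[\S2]{FKhM} for the untwisted types and in \cite{M,Sch} in general; we take all the parameters equal to $t$. By uniqueness, $E_\la=E^J_\la$ and $\check E_\la=(E^J_\la)^\star$. This proves Theorem~\ref{C}.

Orthogonality and \eqref{dual} also show that $\ch\Delta_\la$ and $\ch\nabla_\la$ are scalar multiples of the proper characters. So all four modules lie in the subcategories defined by the Cherednik \emph{partial} order. In the setting of \cite{FKhM}, they are therefore the modules of that paper. There Theorem~\ref{main}(1) is the Ext-vanishing that defines a stratified category. The dual order is obtained by duality.

\begin{rem}\label{conj}
The conjecture in the introduction of \cite{FKhM} concerns any graded Lie algebra $\mathfrak a$ whose module categories are stratified. It asks for a single triangular family that is orthogonal for a deformation $[fg^\star\mu^{\mathfrak a}_{q,t}]_1$ of the Ext pairing.

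As stated, this fails for the Borel subalgebra of $\mathfrak{sl}_2$. In that case the kernel is $(1-X^{2\omega})/(1-tX^{2\omega})$, and $\omega\prec-\omega$. Up to a scalar, the family must contain $X^\omega$ and $X^{-\omega}+cX^\omega$. Pairing these in the two possible orders gives $c^\star=0$ and $c=1-t$, a contradiction. In general one therefore needs two families, as in Theorem~\ref{char}.
\end{rem}

\subsection{Filtrations by Demazure modules}
In this subsection we work over a field, with any nonzero value of $v$.

\begin{thm}\label{walls}
Let $\preceq$ and $\preceq'$ be quadratic total orders with data $(\xi;\ell_1,\dots,\ell_s)$ and $(\xi+\eta;\ell_1,\dots,\ell_s)$, where $(\eta,\al_i)\ge0$ for all $i$. Let $\Gamma$ be finite and interval-closed. Then every standard $A_\Gamma$-module for $\preceq$ is filtered by standard modules for $\preceq'$.
\end{thm}

\begin{proof}
For a small perturbation $\xi'$ of $\xi$, the two orders on $\Gamma$ are given by $\phi_0$ and $\phi_1$, where
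\[
\phi_u(\ka)=|\ka+\xi'+u\eta|^2 .
\]
The function $\phi_u$ is injective on $\Gamma$ for all but finitely many $u\in[0,1]$. So it is enough to compare the orders $\preceq_-$ and $\preceq_+$ just before and just after an exceptional value $u_0$.

Fix $\nu\in\Gamma$, and put $\Om=\{\ka\in\Gamma:\phi_{u_0}(\ka)\le\phi_{u_0}(\nu)\}$. This is a lower set for both orders. Suppose that $\ka>\nu$ and $\phi_{u_0}(\ka)=\phi_{u_0}(\nu)$. Then
\[
\phi_u(\ka)-\phi_u(\nu)=2(u-u_0)(\eta,\ka-\nu).
\]
This function is not identically zero, and $(\eta,\ka-\nu)\ge0$. So $\ka\prec_-\nu$.

All weights of $A1_\nu$ are $\ge\nu$. Hence the standard module with label $\nu$ for $\preceq_-$ is $A_\Om1_\nu$. This is a projective module over $A_\Om$, which is quasi-hereditary for $\preceq_+$ by Corollary~\ref{qh}. It is therefore filtered by standard modules for $\preceq_+$.
\end{proof}

For $\nu$ of nonzero level, let $D_\nu$ be the Demazure module obtained by base change from $\ff u_\nu\subset V(\nu)$. It is finite-dimensional when the level is positive.

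Choose a quadratic total order with $\xi=0$ and $\ell_1(\al_i)=-1$ for all $i$. A weight $\ka\ge\nu$ then satisfies $\ka\preceq\nu$ if and only if $|\ka|^2\le|\nu|^2$. By Proposition~\ref{demazure} and Corollary~\ref{lower}, the standard module is $D_\nu$. By the same argument, the costandard module is dual to a Demazure slice. This is the quotient of the opposite Demazure module by the submodules generated by its other extremal vectors. For $J=\varnothing$, Theorem~\ref{main}(1) is thus the orthogonality of Demazure modules and Demazure slices.

\begin{cor}\label{flag}
Let $\nu$ have positive level and let $\eta\in\wP$ be dominant. Then $D_\nu\otimes\kk_\eta$ has a finite filtration with subquotients of the form $D_\ka$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{walls} to the order just chosen. The standard module with label $\ka$ for $\preceq'$ is $D_{\ka+\eta}\otimes\kk_{-\eta}$. Choose $\Gamma$ to contain the weights of $D_\nu$, and also the weights of these finite-dimensional modules for every weight $\ka$ of $D_\nu$. Then the filtration given by the theorem involves no truncation. Twisting it by $\eta$ gives the result.
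\end{proof}

\end{document}
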